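# Star-convex optimization by local search over Gaussians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Valiant proved that a measurable star-convex function can be minimized, from function values alone, in time polynomial in the dimension and the number of digits of accuracy. We give a short proof that uses no cutting planes. The algorithm keeps $n+1$ vectors describing a Gaussian. It adds a small multiple of one vector to another, or to itself, whenever this lowers a free energy. We show that the Gaussian is nearly optimal once no such move helps.

## 1. Introduction

A function $f:\mathbb R^n\to\mathbb R$ is *star-convex* if it has a global minimizer $x^*$, with value $f^*$, such that
$$f((1-t)x+tx^*)\le(1-t)f(x)+tf^*\qquad(x\in\mathbb R^n,\ 0\le t\le1).$$
No continuity is assumed. As in [1], $f$ is given by a *weak sampling evaluation oracle*. The oracle takes a rational mean $\mu$, a positive definite covariance $\Sigma$ and a tolerance. It draws $X\sim\mathcal N(\mu,\Sigma)$ and returns $f(X)$ to within the tolerance. It does not reveal $X$.

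Throughout, $R,B,1/\varepsilon,1/\delta,1/F$ are positive integers and $\delta<1$.

**Theorem.** *Let $f$ be Lebesgue measurable and star-convex, with $|x^*|\le R$ and $|f(x)|\le B$ for $|x|\le2R$. A randomized algorithm, running in time*
$$\operatorname{poly}\bigl(n,\ 1/\delta,\ \log(1/\varepsilon),\ \log(1/F),\ \log R,\ \log B\bigr),$$
*outputs a Gaussian $\mathcal G$ and a number $\hat f$ such that, with probability at least $1-F$,*
$$\Pr_{X\sim\mathcal G}[f(X)\le f^*+\varepsilon]\ge1-\delta\qquad\text{and}\qquad|\hat f-f^*|\le\varepsilon .$$

This is the main theorem of Lee and Valiant [1]. They assume $|f|\le B$ on the larger ball of radius $10nR$, so rounding the parameters to integers loses nothing.

### Previous work

For smooth star-convex functions, Nesterov and Polyak [2] and Hinder, Sidford and Sohoni [3] obtained rates polynomial in $1/\varepsilon$. To our knowledge, the only earlier proof of the theorem above is the one in [1].

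That proof runs an ellipsoid method with shallow cuts, resizing and recentering, and it locks the axes that become exponentially thin. Finding a cut requires nested Gaussian sampling and averaging over an exponentially wide range of widths. A mesh over that range and an anti-concentration argument in polar coordinates handle the case where the function is nearly flat.

### What is new

Our algorithm and its analysis use none of these components. The proof consists of four short lemmas and a bisection. It needs only calculus, Hadamard's inequality and the estimation of a mean by sampling. The degree of our polynomial is large, and we claim no improvement in running time.

Here is the idea. We replace $f$ by a logarithmic potential $V$ and run local search on the free energy
$$J=\mathbb E\,V(\mu+AZ)-\eta\log\det A,\qquad Z\sim\mathcal N(0,I).$$
Contracting the Gaussian towards $x^*$ lowers $\mathbb EV$ at a rate proportional to $\mathbb EV$. It raises the second term at rate only $n\eta$. Hence $\mathbb EV$ is small at every exact critical point of $J$.

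Sampling finds only approximate critical points. At such a point, the error in the gradient is multiplied by $|A^{-1}(x^*-\mu)|$, which could be exponentially large. The ellipsoid method in [1] serves to control this kind of distance.

Our main observation, Lemma 3, is that no such control is needed. Approximate criticality in $A$ says that $y\mapsto\mathbb EV(\mu+Ay+AZ)$ has Hessian close to $\eta I$ at $0$. This function also has a tiny gradient at $0$, so it has an *exact* critical point nearby. At that point the term containing $x^*$ vanishes.

### Credit

The Gaussian blur of a truncated logarithm, and its derivative under contraction towards $x^*$, come from [1]. The functional $J$ is the objective of Gaussian variational inference; see Opper and Archambeau [4]. Ye and Zhang [5] used it for zeroth-order optimization, and Lai and Chen [6] give an affine-invariant convergence theory for it. The guarantees in [5, 6] concern smooth, strongly convex functions. Updating a Gaussian in its own coordinates is standard in evolution strategies [7]. Lemma 4 is the usual analysis of direct search [8]. We use no result of these papers as a black box.

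### Notation

Replacing $f(x)$ by $f(Rx)$, we assume $R=1$. Put
$$N=n+1+\Bigl\lceil\log_2\Bigl(1+\frac{8B}{\varepsilon}\Bigr)\Bigr\rceil,\qquad K=60N,\qquad \eta=\frac{\delta}{6nN},\qquad h=\frac{\eta^2}{200\,n^3K^2}.$$
The numbers $N,K,1/\eta,1/h$ are polynomially bounded integers. We write $a_+=\max(a,0)$ and $\|Y\|_2=(\mathbb EY^2)^{1/2}$. The symbol $[i=j]$ is $1$ if $i=j$ and $0$ otherwise.

## 2. The potential

Fix a guess $c\in[-B,B]$ for $f^*$. Define
$$u(x)=\frac4\varepsilon\,(f(x)-c)_+,\qquad L(x)=\min\{\log(1+u(x)),\,N\},\qquad \psi(x)=(|x|^2-1)_+,$$
and let $V=L+\psi$. Then $V$ is measurable and
$$(|x|^2-1)_+\le V(x)\le N+|x|^2.\tag{1}$$

**Lemma 1.** *If $c\ge f^*$, then for all $x\in\mathbb R^n$ and $t\in[0,1]$,*
$$V((1-t)x+tx^*)\le(1-t/N)\,V(x).$$

*Proof.* Write $x_t=(1-t)x+tx^*$. Star-convexity and $c\ge f^*$ give $u(x_t)\le(1-t)u(x)$, and hence $L(x_t)\le L(x)$. Since $\psi$ is convex and vanishes at $x^*$, we also have $\psi(x_t)\le(1-t)\psi(x)$.

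If $|x|>2$, then $\psi(x)\ge3$, so $V(x)\le N+\psi(x)\le N\psi(x)$. Therefore
$$V(x_t)\le V(x)-t\psi(x)\le(1-t/N)V(x).$$

If $|x|\le2$, then $u(x)\le8B/\varepsilon$, so $L(x)=\log(1+u(x))\le N-1$. Concavity of the logarithm and $u(x)\ge L(x)$ give
$$L(x_t)\le L(x)-\frac{t\,u(x)}{1+u(x)}\le L(x)-\frac{t\,L(x)}{1+L(x)}\le(1-t/N)L(x).$$
Adding the inequality for $\psi$ finishes the proof. ∎

## 3. The free energy

A *frame* is a tuple $W=(v_0,v_1,\dots,v_n)$ of vectors in $\mathbb R^n$ such that the matrix $A$ with columns $v_1,\dots,v_n$ has positive determinant. It describes the Gaussian vector
$$X_W=v_0+AZ\sim\mathcal N(v_0,AA^{\mathsf T}).$$
Let $|W|^2=\sum_{j=0}^n|v_j|^2=\mathbb E|X_W|^2$, and define
$$\Phi(W)=\mathbb E\,V(X_W),\qquad J(W)=\Phi(W)-\eta\log\det A.$$

Hadamard's inequality gives $\log\det A\le\sum_{i\ge1}\log|v_i|\le|W|^2/2$. By (1),
$$J(W)\ge|W|^2/2-1.\tag{2}$$
Every real Gaussian $Y$, centered or not, satisfies $\|Y^2\|_2\le\sqrt3\,\mathbb EY^2$. Summing over the coordinates of $X_W$ and using (1),
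$$\|V(X_W)\|_2\le N+\sqrt3\,|W|^2\le10N\qquad\text{if }|W|^2\le5N.\tag{3}$$

For $1\le i\le n$ and $0\le j\le n$, let
$$D_{ij}=\langle v_i,\nabla_{v_j}\rangle .$$
This is the derivative at $s=0$ along the move $v_j\mapsto v_j+sv_i$. We abbreviate $D_i=D_{i0}$; these are the derivatives in the mean. The move multiplies $\det A$ by $1+s[i=j]$, so
$$D_{ij}\log\det A=[i=j].\tag{4}$$

**Lemma 2.** *The function $\Phi$ is smooth, and:*

*(a) $D_{ij}\Phi=D_iD_j\Phi$ for $1\le i,j\le n$.*

*(b) If $|W|^2\le5N$, then all the numbers $D_{ij}^2\Phi(W)$ and $D_iD_jD_k\Phi(W)$ have absolute value at most $K$.*

Part (a) is the heat equation, also known as Price's identity.

*Proof.* Let $\gamma$ be the standard Gaussian density and let $P$ be a polynomial. Then
$$\mathbb E[V(X_W)P(Z)]=\frac1{\det A}\int V(x)\,(P\gamma)\bigl(A^{-1}(x-v_0)\bigr)\,dx .$$
By (1) we may differentiate under the integral any number of times, so this is smooth in $W$.

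Set $z_0=1$. The move $v_j\mapsto v_j+sv_i$ has the same effect on $v_0+Az$ as the substitution $z\mapsto z+sz_je_i$. Changing variables transfers this substitution from $V$ to the weight $P\gamma$. At $s=0$ the weight changes at rate
$$-\partial_i(z_jP\gamma)=\gamma\cdot(z_i-\partial_i)(z_jP).$$
Thus applying $D_{ij}$ to $\mathbb E[V(X_W)P(Z)]$ replaces $P$ by $(z_i-\partial_i)(z_jP)$.

Start from $P=1$. Both $D_{ij}$ and $D_iD_j$ produce $z_iz_j-[i=j]$, which proves (a).

The operator $D_{ij}^2$ produces $z_j^2(z_i^2-1)$ if $j\ne i$, and $z_i^4-4z_i^2+1$ if $j=i$. Up to renaming variables, $D_iD_jD_k$ produces $z_1z_2z_3$, $(z_1^2-1)z_2$ or $z_1^3-3z_1$. Each of these polynomials has $\mathbb EP(Z)^2\le32<6^2$. Now Cauchy–Schwarz and (3) give (b). ∎

## 4. Approximate critical points are good

**Lemma 3.** *Suppose $c\ge f^*$, $|W|^2\le4N$, and $|D_{ij}J(W)|\le10Kh$ for all $1\le i\le n$ and $0\le j\le n$. Then $\Phi(W)\le\delta/3$.*

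*Proof.* Put $\theta=10Kh$ and $r=\eta/(4n^2K)$. Then $r\le1/10$ and $n\theta=\eta r/5$.

Let $W_y$ be the frame $W$ with $v_0$ replaced by $v_0+Ay$, and let $g(y)=\Phi(W_y)$. Differentiating $g$ in $y_i$ corresponds to applying $D_i$ to $\Phi$. For $|y|\le r$ we have $|W_y|^2\le(1+r)^2|W|^2\le5N$.

*Step 1: $g$ has an exact critical point near $0$.* By (4) and Lemma 2(a), the entries of $\nabla g(0)$ and of $\nabla^2g(0)-\eta I$ are exactly the numbers $D_{ij}J(W)$. In particular,
$$|\nabla g(0)|\le n\theta=\eta r/5.$$
By Lemma 2(b), the third partial derivatives of $g$ are bounded by $K$ on the ball $|y|\le r$. So on this ball, $\nabla^2g-\eta I$ has operator norm at most
$$n(\theta+nKr)=\eta r/5+\eta/4\le\eta/2.$$
That is,
$$\tfrac12\eta I\preceq\nabla^2g(y)\preceq\tfrac32\eta I\qquad(|y|\le r).\tag{5}$$
On the sphere $|y|=r$, Taylor's theorem now gives
$$g(y)-g(0)\ge-\eta r^2/5+\eta r^2/4>0.$$
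Hence the minimum of $g$ over the ball is attained at an interior point $\hat y$, where $\nabla g(\hat y)=0$. Write $\hat W=W_{\hat y}=(\hat v_0,v_1,\dots,v_n)$. Since $A$ is invertible, $\nabla_{v_0}\Phi(\hat W)=0$.

*Step 2: contract $\hat W$ towards $x^*$.* For $0\le t<1$, the frame
$$\bigl((1-t)\hat v_0+tx^*,\ (1-t)v_1,\ \dots,\ (1-t)v_n\bigr)$$
describes $(1-t)X_{\hat W}+tx^*$. By Lemma 1, the value of $\Phi$ at this frame is at most $(1-t/N)\Phi(\hat W)$, with equality at $t=0$. Differentiating at $t=0$ gives
$$\frac{\Phi(\hat W)}N\le\bigl\langle\nabla_{v_0}\Phi(\hat W),\,\hat v_0-x^*\bigr\rangle+\sum_{i=1}^nD_{ii}\Phi(\hat W).$$
The first term on the right is zero. By Lemma 2(a) the second is $\operatorname{tr}\nabla^2g(\hat y)$, which is at most $\frac32n\eta$ by (5). Thus $g(\hat y)\le\frac32nN\eta$.

Finally, $g$ is convex on the ball, so
$$\Phi(W)=g(0)\le g(\hat y)+r|\nabla g(0)|\le\tfrac32nN\eta+\tfrac15\eta\le2nN\eta=\delta/3.\qquad∎$$

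## 5. The algorithm

The *neighbors* of a frame are the $2n(n+1)$ frames obtained by one move
$$v_j\mapsto v_j\pm hv_i\qquad(1\le i\le n,\ 0\le j\le n).$$
Call an estimate *accurate* if its error is at most $Kh^2$. Note that $Kh^2\le\delta/3$.

> **Test$(c)$**
>
> 1. Start from $W=(0,e_1,\dots,e_n)$.
> 2. Repeat at most $h^{-2}$ times: estimate $J(W')-J(W)$ for every neighbor $W'$. If some estimate is at most $-2Kh^2$, move to that neighbor. Otherwise leave the loop.
> 3. Estimate $\Phi(W)$. If the estimate is at most $2\delta/3$, *accept* and return $W$. Otherwise *reject*.

**Lemma 4.** *As long as the estimates made so far are accurate, the current frame satisfies $|W|^2\le4N$. If all estimates are accurate, the final frame satisfies $|D_{ij}J(W)|\le10Kh$ for all $i,j$.*

*Proof.* Initially $J\le N+n\le2N-1$ by (1), and each move lowers $J$ by at least $Kh^2$. By (2), we always have $|W|^2\le4N$, and there are at most $2N/(Kh^2)<h^{-2}$ moves. So the loop ends because no neighbor qualifies. The final frame therefore satisfies $J(W')-J(W)\ge-3Kh^2$ for every neighbor $W'$.

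Fix $i,j$. The two corresponding neighbors are reached by following the vector field $D_{ij}$ for time $\tau=\pm h$ if $i\ne j$, or $\tau=\log(1\pm h)$ if $i=j$. In either case both signs of $\tau$ occur, and $h/2\le|\tau|\le2h$.

Along the way the squared norm of the frame is at most $(1+h)^2|W|^2\le5N$. So $|D_{ij}^2J|=|D_{ij}^2\Phi|\le K$ there, by (4) and Lemma 2(b). Taylor's theorem gives
$$-3Kh^2\le J(W')-J(W)\le\tau D_{ij}J(W)+2Kh^2 .$$
Choosing the sign of $\tau$ opposite to that of $D_{ij}J(W)$ yields $\frac h2|D_{ij}J(W)|\le5Kh^2$. ∎

### Proof of the theorem

**Correctness.** Suppose first that all estimates are accurate. The test then has two properties.

- *If $c\ge f^*$, it accepts.* Indeed, Lemmas 4 and 3 give $\Phi(W)\le\delta/3$.
- *If it accepts, then $\Pr[f(X_W)>c+\varepsilon/2]\le\delta$.* Indeed, acceptance implies $\mathbb EV(X_W)\le\delta$. If $f(x)>c+\varepsilon/2$, then $u(x)>2$ and so $V(x)\ge1$. Markov's inequality gives the claim.

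Set $c_-=-B$ and $c_+=B$, and run Test$(B)$, which accepts. While $c_+-c_->\varepsilon/2$, run the test at the midpoint $c$. Set $c_+=c$ if it accepts and $c_-=c$ otherwise. This takes at most $N$ tests in all.

Throughout, $c_-\le f^*$ and Test$(c_+)$ has accepted. So at the end $c_+\le f^*+\varepsilon/2$, and the frame $W$ returned by Test$(c_+)$ satisfies
$$\Pr[f(X_W)\le f^*+\varepsilon]\ge\Pr[f(X_W)\le c_++\varepsilon/2]\ge1-\delta .$$
The middle probability is positive, so also $f^*\le c_++\varepsilon/2$. We output $\hat f=c_+$ and the law of $X_W$, scaled back by $R$.

**Making the estimates.** A move changes $\log\det A$ by the known amount $0$ or $\log(1\pm h)$. So it suffices to estimate
$$\Phi(W)=\mathbb EL(X_W)+\mathbb E\psi(X_W)$$
to within $\alpha=Kh^2/3$. By Lemma 4, until an estimate fails, we need this only for frames with $|W|^2\le5N$. We estimate the two terms separately.

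- The value $L(x)$ is a known $(4/\varepsilon)$-Lipschitz function of $f(x)$. One oracle call with tolerance $\varepsilon\alpha/32$ therefore gives a sample of $L(X_W)$ to within $\alpha/4$, including rounding.
- The function $\psi$ is known, so we sample $\psi(X_W)$ ourselves. Since $|\psi(x)-\psi(x')|\le|x-x'|(|x|+|x'|)$, replacing $Z$ by a rational approximation with inverse-polynomial $L^4$ error changes this variable by at most $\alpha/4$ in $L^2$.

By (3), both variables have second moment $O(N^2)$. A median of $O(\log(1/p))$ averages, each of $O(N^2/\alpha^2)$ samples, has sampling error at most $\alpha/4$ except with probability $p$. This follows from the Chebyshev and Chernoff bounds. The oracle's errors, however they are chosen, move the median by at most $\alpha/4$. The total error is thus at most $\alpha$.

The whole algorithm computes $M=O(Nn^2h^{-2})$ such medians. With $p=F/M$, a union bound over the first failure shows that all estimates are accurate with probability at least $1-F$.

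**Running time.** The number of samples is $O(Nn^2h^{-6}\log(M/F))$, where $1/h=O(n^5N^4/\delta^2)$. After $m\le h^{-2}$ moves, the entries of $W$ are integer multiples of $h^m$ with absolute value at most $2^m$. So every frame can be stored exactly with polynomially many bits, and every queried covariance is rational and positive definite. The running time is polynomial as claimed. ∎

**Remark.** Star-convexity was used only in Lemma 1. Suppose instead that $f$ is $\beta$-quasar-convex (see [3]) for a known $\beta\in(0,1]$, in the sense that
$$f((1-t)x+tx^*)-f^*\le(1-\beta t)\,(f(x)-f^*).$$
The same proof gives Lemma 1 with the factor $1-\beta t/N$, and the last bound in Lemma 3 becomes $2nN\eta/\beta$. Round $1/\beta$ up to an integer and take $\eta=\beta\delta/(6nN)$. The theorem then holds for this larger class, with an additional polynomial dependence on $1/\beta$.
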